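\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Gp}{\mathbb{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\GZ}{\Gamma_{\mathbb{Z}}}
\newcommand{\Gtors}{\Gamma_{\mathbb{Z},\mathrm{tors}}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\card}{Card}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{theo*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}

\begin{document}

\title{Multiplicity estimates and Seshadri constants: a proof by curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrulefill

\bigskip

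\noindent\textbf{R\'esum\'e :} Nous donnons une preuve courte du lemme de
multiplicit\'es de Nakamaye et Ratazzi. Elle repose sur une seule
in\'egalit\'e, appliqu\'ee au groupe, \`a une vari\'et\'e exceptionnelle de
Seshadri, puis aux courbes d'une section lin\'eaire g\'en\'erale.

\bigskip

\hrulefill

\bigskip

\noindent\textbf{Abstract:} We give a short proof of the multiplicity estimate
of Nakamaye and Ratazzi. It rests on one inequality, applied to the group, to a
Seshadri exceptional variety, and to the curves in a general linear section.
The last application replaces the construction of intersection cycles and the
estimate of their multiplicities.

\bigskip

\hrulefill

\tableofcontents

\section{Introduction}

\subsection{Introduction}

This article contains a new proof of the main theorem of Nakamaye and Ratazzi
\cite{NR}. That theorem is a multiplicity estimate: if a non-zero section of an
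ample bundle on a compactified commutative group vanishes to high order on a
large finite set, then the set must be badly distributed with respect to some
algebraic subgroup, called an obstruction subgroup. Estimates of this kind were
developed for transcendence theory by Masser and W\"ustholz \cite{MW,Wu} and by
Philippon \cite{Ph}. Nakamaye \cite{Nak07} gave a geometric treatment with
better constants.

Let $\Gp/\C$ be a connected commutative algebraic group of dimension $d\geq2$,
let $X$ be a Serre compactification of $\Gp$ \cite{Se}, and let $\cL$ be an
ample line bundle on $X$. Thus $X$ is a smooth projective variety which
contains $\Gp$ as a dense open set, and addition extends to an action
$\Gp\times X\to X$. Subvarieties, and in particular curves, are closed, reduced
and irreducible. A bar denotes closure in $X$. For a finite set
$\Sigma\subset\Gp$ containing $0$, we write $\Sigma(k)$ for the set of sums of
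$k$ elements of $\Sigma$, with $\Sigma(0)=\{0\}$. When derivatives are taken in
all directions, the classical result is the following.

\begin{theo*}[Philippon, Nakamaye]
Let $D,T\geq1$ be integers. If a non-zero section of $\cL^{\otimes D}$ vanishes
on $\Sigma(d)$ to order at least $dT+1$, then some connected algebraic subgroup
$H\neq\Gp$ satisfies
\[
T^{\codim H}\card\bigl((\Sigma+H)/H\bigr)\deg_{\cL}\overline H
\leq D^{\codim H}\deg_{\cL}X .
\]
\end{theo*}

Nakamaye and Ratazzi weaken the vanishing hypothesis and relate $H$ to the
Seshadri exceptional varieties. Apart from Philippon's elementary argument with
a chain of closed sets and a stabilizer, their proof has two substantial parts.

\begin{enumerate}
\item \emph{Vanishing along an exceptional variety}
\cite[Proposition 5]{NR}. This uses the Campana--Peternell theorem, auxiliary
divisors on a blow-up, a local B\'ezout inequality, a passage to the limit and
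an induction on the order of derivation. Fischler and Nakamaye
\cite[Theorem 2.6]{FN} have the simplest proof that we know of. It avoids the
induction, but still builds auxiliary divisors, by separation of jets, and
estimates their local intersection numbers.

\item \emph{The degree bound} \cite[\S4]{NR}, which relies on \cite{Nak07}.
Cycles of increasing codimension are built by cutting each component with a
derivative of a translate of the section, chosen for that component. Components
in $X\setminus\Gp$ need a separate treatment. One must then bound from below
the multiplicities in the last cycle. In the algebraic approach of
\cite{Ph,Wu}, the corresponding work is done with Hilbert functions and lengths
of primary ideals.
\end{enumerate}

We obtain both parts from one inequality, Lemma \ref{key}, which says that a
single intersection number on a blow-up of points is non-negative. The first
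part is a special case of it. For the second, a general linear section turns
the components in question into a finite set. The same inequality, applied to
curves, shows that the Seshadri constant of this finite set is at least $T$.
The usual upper bound for a Seshadri constant is then exactly the degree bound.

\subsection{Statement of the results}

For a non-empty finite set $\Lambda\subset\Gp$ and a subvariety $Y$ of $\Gp$ or
of $X$, put
\[
m_\Lambda(Y)=\sum_{x\in\Lambda\cap Y}\mult_xY .
\]

\begin{defi}
The \emph{Seshadri constant} $\e(\Lambda,\cL)$ is the infimum of
$\deg_{\cL}C/m_\Lambda(C)$ over the curves $C\subset X$ which meet $\Lambda$.
\end{defi}

\begin{defi}
A subvariety $V\subset X$ of positive dimension is \emph{Seshadri exceptional}
for $\cL$ relative to $\Lambda$ if
$\deg_{\cL}V=\e(\Lambda,\cL)^{\dim V}m_\Lambda(V)$.
\end{defi}

Such a variety meets $\Lambda$, hence $\Gp$, and it is also exceptional for
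every positive power of $\cL$.

\medskip

\noindent\textbf{Notation.} Fix a finite set $\Gamma\subset\Gp$ containing $0$.
Let $\GZ$ be the group it generates and $\Gtors$ the torsion subgroup of $\GZ$.
Put
\[
\alpha(S,\cL^{\otimes D})=D\left(\frac{\deg_{\cL}X}{|\Gamma(S)|}\right)^{1/d}.
\]
For a subvariety $W\subset\Gp$, let $\Stab(W)=\{x\in\Gp: x+W=W\}$, with
identity component $\Stab(W)^0$. For an integer $c\geq0$, let $u_c$ be the
positive root of $x^{d-1}(x+c)=1$. Thus $1=u_0>u_1>u_2>\cdots$.

\begin{theo}[Nakamaye--Ratazzi]\label{main}
Let $D$, $T$, $S=a_0$ and $a_1\geq\dots\geq a_{d-1}$ be positive integers with
$T>\alpha(S,\cL^{\otimes D})$. Let $V$ be Seshadri exceptional for $\cL$
relative to $\Gamma(S)$, and put $c=\codim V$. Suppose that a non-zero section
$\sigma\in H^0(X,\cL^{\otimes D})$ vanishes to order at least $(c+u_c)T$ on
$\Gamma(S+a_1+\dots+a_c)$. Then $c\geq1$, and the following hold.
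\begin{enumerate}
\item There is a subvariety $W\subset\Gp$ with $\dim V\leq\dim W\leq d-1$ such
that $\overline W$ contains a translate of $V$ by a point of
$\Gamma(a_1+\dots+a_{c-1})$, and such that $H=\Stab(W)^0$ satisfies
\[
T^{\codim H}\card\bigl((\Gamma(a_c)+H)/H\bigr)\deg_{\cL}\overline H
\leq D^{\codim H}\deg_{\cL}X .
\]
\item If $|\Gamma(a_c)|>|\Gtors|\,(\deg_{\cL}X)\,|\Gamma(S)|^{c/d}$, then this
proper subgroup $H$ is non-zero.
\end{enumerate}
\end{theo}

We compare this statement with \cite[Th\'eor\`eme 1]{NR}.

\begin{enumerate}
\item The order of vanishing required there is $(c+u_1)T$, and $V\neq X$ is
implicit, since otherwise no $W$ can exist.\footnote{With $u_1$ in place of
$u_0$, the case $V=X$ does have to be excluded. Take
$\Gp=\Gp_a^2\subset\mathbf P^1\times\mathbf P^1$, $\cL=\oo(1,1)$,
$\Gamma=\{(0,0),(1,1)\}$ and $S=1$. The sections $x(y-1)$ and $y(x-1)$ cut out
$\Gamma$, so $\e(\Gamma,\cL)=1$ and $X$ is exceptional. For $D=2$ and $T=3$,
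the section $(x-y)^2$ vanishes on $\Gamma$ to order $2>u_1T$.} As $u_c\leq u_1$
for $c\geq1$, Theorem \ref{main} contains that statement. It includes the
improvement from $u_1$ to $u_c$ noted in the comments following it in
\cite{NR}.
\item In point 2, \cite{NR} assumes the inequality for each of $a_1,\dots,a_c$,
and assumes that $\GZ$ is not a torsion group. Only the inequality for $a_c$ is
needed.
\end{enumerate}

The ingredients of the proof have the following origins.

\begin{enumerate}
\item Differentiating a section and restricting it to a subvariety is a known
technique: see Faltings \cite{Fa}, and \cite{EKL,ELN,Nak96,Nak07}. We use it
as in \cite{FN}. Lemma \ref{key} is a form of \cite[Theorem 2.6]{FN} valid for
every subvariety, with a shorter proof.
\item The chain of closed sets and the passage to the stabilizer come from
\cite{MW,Ph}. The idea of starting the chain at $V$, and the constant $u_c$,
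come from \cite{NR}.
\item The degree bound, Proposition \ref{degree}, is not new as a statement. It
is the core of \cite{Nak07}, and Demailly's self-intersection inequality
\cite{De} is an analytic relative. Ein and Lazarsfeld
\cite[Proposition 3.1]{EL} also derive degree bounds from nefness, on the
normalized blow-up of an ideal generated by global sections. Our main
contribution is the proof of Proposition \ref{degree} by curves in a linear
section, which we have not seen elsewhere.
\end{enumerate}

No zero estimate is assumed. Besides basic properties of intersection numbers
and blow-ups, we quote only the theorems of Kleiman and Bertini, stated in
\S\ref{quoted}. Like Theorem \ref{main} itself, the argument concerns
derivation in all directions. We do not treat the variant of \cite[\S7]{NR} for
derivation along a line.

For completeness we also deduce the sharper result for surfaces
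\cite[Th\'eor\`eme 2]{NR}.

\begin{theo}[Nakamaye--Ratazzi]\label{surface}
Let $d=2$, and let $D,T,S,a$ be positive integers with
$T>\alpha(S,\cL^{\otimes D})$ and $|\Gamma(a)|\geq|\Gtors|\,|\Gamma(S)|^{1/2}$.
Suppose that a non-zero $\sigma\in H^0(X,\cL^{\otimes D})$ vanishes to order at
least $\frac12(1+\sqrt5)T$ on $\Gamma(S+a)$. Then every Seshadri exceptional
variety $V$ for $\cL$ relative to $\Gamma(S)$ is the closure of a coset of a
connected one-dimensional subgroup $H$. Moreover $\sigma$ vanishes to order at
least $T$ along $\Gamma(a)+V$, and
\[
T\card\bigl((\Gamma(a)+H)/H\bigr)\deg_{\cL}V\leq D\deg_{\cL}X .
\]
\end{theo}

Section 2 sets up the tools. Section 3 proves the basic inequality and
constructs $W$, and Section 4 bounds the degrees. Point 2 and Theorem
\ref{surface} follow in Sections 5 and 6.

\section{Derivations and Kleiman's theorem}

From now on $\cM=\cL^{\otimes D}$ and $\sigma$ is a non-zero section of $\cM$.
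If $U\subset\Gp$ is closed and of pure dimension $n$, we write
$\deg U=\cM^n\cdot\overline U=D^n\deg_{\cL}\overline U$. For any non-empty set
$A\subset\Gp$, finite or not, we put
\[
\nu(A)=\min_{x\in A}\mult_x\sigma .
\]
Let $t_g:X\to X$ be the translation by $g\in\Gp$. Since $\Gp$ is connected,
$t_g^*\cM$ is algebraically, hence numerically, equivalent to $\cM$.

\subsection{Derivations}

\begin{lemm}\label{deriv}
Let $Y\subset\Gp$ be a subvariety, $g\in\Gp$ and $\mu=\nu(g+Y)$. There is a
non-zero section $\tau$ of $t_g^*\cM|_{\overline Y}$ whose local equation at
each $x\in Y$ lies in $\mathfrak m_{Y,x}^{\,\mult_{g+x}\sigma-\mu}$.
\end{lemm}

\begin{proof}
Through the action on $X$, a basis of the Lie algebra of $\Gp$ gives commuting
vector fields $\partial_1,\dots,\partial_d$ which are regular on all of $X$.
They span the tangent space at each point of $\Gp$. So the multiplicity of a
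function $f$ at $x\in\Gp$ is the least $|\beta|$ with
$\partial^\beta f(x)\neq0$.

Let $f_i$ be local equations of $t_g^*\sigma$, with $f_j=\varphi_{ij}f_i$.
Their derivatives of order less than $\mu$ vanish on $Y$, hence on
$\overline Y$. For $|\beta|=\mu$, Leibniz's rule therefore gives
$\partial^\beta f_j=\varphi_{ij}\,\partial^\beta f_i$ on $\overline Y$, and
these functions define a section $\tau$ of $t_g^*\cM|_{\overline Y}$. By the
definition of $\mu$, we can choose $\beta$ so that $\tau\neq0$. Finally,
$\partial^\beta$ lowers multiplicities by at most $\mu$.
\end{proof}

\subsection{The theorems of Kleiman and Bertini}\label{quoted}

A real Cartier divisor class is \emph{nef} if it has non-negative degree on
every curve.

\begin{theo*}[Kleiman {\cite[Theorem 1.4.9]{La}}]
If $N$ is a nef class on a projective variety, then $N^k\cdot F\geq0$ for every
effective cycle $F$ of dimension $k$.
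\end{theo*}

\begin{theo*}[Bertini {\cite[Th\'eor\`eme 6.3]{Jo}}]
A complex projective variety of dimension $d$ meets a general linear subspace
of codimension $e<d$ in a reduced and irreducible variety of dimension $d-e$.
\end{theo*}

Let $Y\subset\Gp$ be a subvariety of dimension $n\geq1$, and let
$\Lambda\subset\Gp$ be a finite set meeting $Y$. Let
$\pi:\widetilde Y\to\overline Y$ be the blow-up of $\Lambda\cap Y$, with
exceptional Cartier divisor $E$, and put $N_\lambda=\pi^*\cM-\lambda E$ for
real $\lambda$. The bundle $\pi^*\cM$ is trivial near $E$, and
$(-E)^n=-m_\Lambda(Y)$ by \cite[\S4.3]{Fu}. Hence
\begin{equation}\label{product}
N_{\lambda_1}\cdots N_{\lambda_n}
=\deg Y-\lambda_1\cdots\lambda_n\,m_\Lambda(Y).
\end{equation}
The next lemma is the standard upper bound for Seshadri constants
\cite[\S5.1]{La}.

\begin{lemm}\label{nef}
Let $\lambda\geq0$, and suppose that $\lambda\,m_\Lambda(C)\leq\deg C$ for
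every curve $C\subset Y$ meeting $\Lambda$. Then $N_\lambda$ is nef and
$\lambda^n\,m_\Lambda(Y)\leq\deg Y$.
\end{lemm}

\begin{proof}
The class $N_\lambda$ is non-negative on curves disjoint from $E$. It is
non-negative on curves contained in $E$, because $-E$ is $\pi$-ample. Any other
curve is the strict transform of some $\overline C$, with $C$ as in the
statement. On it $N_\lambda$ has degree $\deg C-\lambda\,m_\Lambda(C)\geq0$, by
\eqref{product} applied to $C$. So $N_\lambda$ is nef, and $N_\lambda^n\geq0$
by Kleiman's theorem.
\end{proof}

\section{Proof of point 1 of Theorem \ref{main}}

The following inequality will be used three times. With $Y=\Gp$ it bounds the
Seshadri constant. With $Y=V\cap\Gp$ it shows that $\sigma$ vanishes to high
order along translates of $V$, which allows us to construct $W$. With $Y$ a
curve it gives the degree bound of the next section.

\begin{lemm}\label{key}
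Let $Y\subset\Gp$ be a subvariety of dimension $n\geq1$, let
$\Lambda\subset\Gp$ be a finite set meeting $Y$, and let $g\in\Gp$. Then
\[
\bigl(\nu(g+\Lambda)-\nu(g+Y)\bigr)\;\e(\Lambda,\cM)^{n-1}\;m_\Lambda(Y)
\leq\deg Y .
\]
\end{lemm}

\begin{proof}
Put $\lambda=\e(\Lambda,\cM)$ and $q=\nu(g+\Lambda)-\nu(g+Y)$. We may assume
$q>0$. The section $\tau$ of Lemma \ref{deriv} lies in $\mathfrak m_{Y,x}^q$ at
each $x\in\Lambda\cap Y$. Hence $F=\operatorname{div}(\pi^*\tau)-qE$ is an
effective Cartier divisor on $\widetilde Y$, numerically equivalent to $N_q$.
The class $N_\lambda$ is nef by Lemma \ref{nef}. By Kleiman's theorem and
\eqref{product},
\[
0\leq N_\lambda^{n-1}\cdot F=\deg Y-q\lambda^{n-1}m_\Lambda(Y).\qedhere
\]
\end{proof}

Now assume the hypotheses of Theorem \ref{main}, and put
\[
\Omega=\Gamma(S),\qquad \Sigma=\Gamma(a_c),\qquad V^\circ=V\cap\Gp,\qquad
\e=\e(\Omega,\cM).
\]
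Since $0\in\Gamma$ and $a_1\geq\dots\geq a_c$, the hypotheses give
\begin{equation}\label{hyp}
\nu\bigl(\Sigma(c)+\Omega\bigr)\geq(c+u_c)T
\qquad\text{and}\qquad
\deg\Gp<T^d|\Omega| .
\end{equation}

\begin{prop}\label{vanish}
We have $\nu(\Sigma(c)+V^\circ)>cT$. In particular $c\geq1$.
\end{prop}

\begin{proof}
Apply Lemma \ref{key} with $Y=\Gp$, $\Lambda=\Omega$ and $g=0$. As
$\nu(\Gp)=0$, it gives, together with \eqref{hyp},
\[
(c+u_c)\,\e^{d-1}<T^{d-1}=(c+u_c)(u_cT)^{d-1}.
\]
Thus $\e<u_cT$. Apply it next with $Y=V^\circ$, $\Lambda=\Omega$ and
$g\in\Sigma(c)$. Since $\deg V^\circ=\e^{\dim V}m_\Omega(V)>0$, it reads
$\nu(g+\Omega)-\nu(g+V^\circ)\leq\e$. Hence
$\nu(g+V^\circ)\geq(c+u_c)T-\e>cT$. In particular $\sigma$ vanishes on $V$, so
$V\neq X$.
\end{proof}

For a non-empty set $A\subset\Gp$ and $r\geq0$, put
\[
Z(A,r)=\{x\in\Gp:\nu(x+A)>r\}.
\]
This is an intersection of translates of $\{x\in\Gp:\mult_x\sigma>r\}$, so it
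is a proper closed subset of $\Gp$. The sets $Z_k=Z(\Sigma(k),kT)$ satisfy
$\Sigma+Z_k\subset Z_{k-1}$ for $k\geq1$.

\begin{lemm}\label{chain}
There are $k\in\{1,\dots,c\}$ and a subvariety $W\subset Z_k$, containing a
translate of $V^\circ$ by a point of $\Sigma(c-k)$, such that $s+W$ is an
irreducible component of $Z_{k-1}$ for every $s\in\Sigma$.
\end{lemm}

\begin{proof}
Take the least $k\in\{0,\dots,c\}$ for which some subvariety $W\subset Z_k$, of
codimension at most $k$ in $\Gp$, contains a translate of $V^\circ$ by a point
of $\Sigma(c-k)$. It exists because $V^\circ\subset Z_c$ by Proposition
\ref{vanish}, and it is not $0$ because $Z_0\neq\Gp$. For $s\in\Sigma$, the
variety $s+W$ lies in $Z_{k-1}$ and contains a translate of $V^\circ$ by a
point of $\Sigma(c-k+1)$. A strictly larger subvariety of $Z_{k-1}$ would have
codimension at most $k-1$, contrary to the choice of $k$.
\end{proof}

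Fix such $k$ and $W$. We have $\dim V\leq\dim W\leq d-1$ and
$\Sigma(c-k)\subset\Gamma(a_1+\dots+a_{c-1})$. So only the inequality in
point 1 remains to be proved.

\section{End of the proof of point 1 of Theorem \ref{main}}

The next proposition holds for every non-zero section $\sigma$ of $\cM$ and
every $T>0$.

\begin{prop}\label{degree}
Let $A\subset\Gp$ be non-empty and $r\geq0$. Let $U$ be a non-empty union of
irreducible components of $Z(A,r)$, all of codimension $p$ in $\Gp$. If
$\nu(U+A)\geq r+T$, then
\[
T^p\deg U\leq\deg\Gp .
\]
\end{prop}

\begin{proof}
Let $U'$ be the union of the other components of $Z(A,r)$, and put
$e=\dim U=d-p<d$. Embed $X$ by a very ample power $\cM^{\otimes\ell}$, and let
$P$ be a general linear subspace of codimension $e$ (the whole space if $e=0$).
It misses $\overline U\setminus U$ and $U\cap U'$, which have dimension less
than $e$. So $\Lambda=P\cap U$ consists of $\ell^e\deg U$ distinct points, none
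of them in $U'$. By Bertini's theorem, $Y=P\cap\Gp$ is a subvariety of
dimension $p$, and $\deg Y=\ell^e\deg\Gp$.

Let $C\subset Y$ be a curve meeting $\Lambda$. It is not contained in $U$,
because $P\cap U$ is finite. It is not contained in $U'$, because it meets
$\Lambda$. Being irreducible, it is not contained in $Z(A,r)$. Hence
$\nu(g+C)\leq r$ for some $g\in A$, whereas $\nu(g+\Lambda)\geq r+T$ by
hypothesis. Lemma \ref{key} with $n=1$ gives
\[
T\,m_\Lambda(C)\leq\deg C .
\]
This holds for every such curve, so Lemma \ref{nef} gives
$T^p|\Lambda|\leq T^pm_\Lambda(Y)\leq\deg Y$. Divide by $\ell^e$.
\end{proof}

Take $A=\Sigma(k-1)$ and $r=(k-1)T$, so that $Z(A,r)=Z_{k-1}$. The inclusion
$W\subset Z_k$ says that
\begin{equation}\label{jump}
\nu(\Sigma+W+A)>r+T .
\end{equation}
By Lemma \ref{chain}, Proposition \ref{degree} applies to $U=\Sigma+W$ and
gives
\begin{equation}\label{boundW}
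T^{\codim W}\deg(\Sigma+W)\leq\deg\Gp .
\end{equation}

To treat $H=\Stab(W)^0$, we replace $A$ by $W+A$. For $s\in\Sigma$, the set
\[
Z(W+A,r)=\{x\in\Gp: x+W\subset Z_{k-1}\}
\]
contains $s+H$. Let $K$ be one of its irreducible components containing $s+H$.
Then $K+W$ is an irreducible subset of $Z_{k-1}$ containing the component
$s+W$, so $K+W=s+W$. Thus $K-s$ is an irreducible subset of $\Stab(W)$
containing $0$, and $K=s+H$.

Therefore $\Sigma+H$ is a union of components of $Z(W+A,r)$. Since $H+W=W$,
inequality \eqref{jump} also reads $\nu\bigl((\Sigma+H)+(W+A)\bigr)>r+T$.
Proposition \ref{degree} gives
\[
T^{\codim H}\deg(\Sigma+H)\leq\deg\Gp=D^d\deg_{\cL}X .
\]
As translation preserves degrees,
$\deg(\Sigma+H)=\card((\Sigma+H)/H)\,D^{\dim H}\deg_{\cL}\overline H$. This
proves point 1.\qed

\begin{rema}
Lemma \ref{chain} and this section use only that $V^\circ$ is a subvariety of
codimension $c$ contained in $Z_c$. With $V^\circ=\{0\}$ and $c=d$, they prove
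the theorem of Philippon and Nakamaye stated in the introduction.
\end{rema}

\section{Proof of point 2 of Theorem \ref{main}}

As in \cite{NR}, we count the components in \eqref{boundW}. Suppose that $H=0$,
so that $\Stab(W)$ is finite. If $s,s'\in\Sigma$ and $s+W=s'+W$, then
$s-s'\in\Gtors$. Hence $\Sigma+W$ has at least $|\Sigma|/|\Gtors|$ components.
Each has degree at least $D^{d-p}$, where $p=\codim W$ and $1\leq p\leq c$.
From \eqref{boundW} and $T>\alpha(S,\cL^{\otimes D})$ we get
\[
\frac{|\Sigma|}{|\Gtors|}\leq\Bigl(\frac DT\Bigr)^p\deg_{\cL}X
<(\deg_{\cL}X)^{1-p/d}\,|\Omega|^{p/d}
\leq(\deg_{\cL}X)\,|\Omega|^{c/d}.
\]
This contradicts the hypothesis of point 2.\qed

\section{Proof of Theorem \ref{surface}}

For $d=2$ and $c\in\{0,1\}$ we have $c+u_c\leq\frac12(1+\sqrt5)$, so Theorem
\ref{main} applies with $a_1=a$. It shows that $V$ is a curve and that
$W=V^\circ$. Proposition \ref{vanish} gives the vanishing along $\Gamma(a)+V$.
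If $H\neq0$, then the curve $W$ is a coset of $H$, and point 1 is the required
inequality.

We exclude $H=0$ by the argument of \cite[\S6]{NR}. In that case, as in the
previous section, $\Gamma(a)+V$ has $b\geq|\Gamma(a)|/|\Gtors|\geq|\Omega|^{1/2}$
components $V_1,\dots,V_b$. They are all numerically equivalent to $V$. Choose
$x,y\in W$ with $x-y\notin\Stab(W)$. The curves $V$ and $(x-y)+V$ are distinct
and meet at $x$, so $V^2\geq1$, and hence $V$ is nef. Intersecting the
effective divisor $\operatorname{div}(\sigma)-T\sum V_i$ with $\cM$ and with
$V$, we find
\[
\cM^2\geq Tb\,(\cM\cdot V)\geq T^2b^2\,V^2\geq T^2|\Omega| .
\]
This contradicts \eqref{hyp}.\qed

\end{document}
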